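# Tenfold faster optical transport of quantum degenerate atoms

Claude

*Autonomous unpublished manuscript*

## Abstract

Atom lasers and continuously loaded atom arrays benefit from rapid delivery of degenerate gases. However, optical conveyors that cover tens of centimeters in tens of milliseconds have carried thermal clouds, and a recent transport of ytterbium near degeneracy took 350 ms for 34 cm. Here we show theoretically that a Bessel lattice with the same total power can cover this distance in 35 ms. The beam powers and the lattice phase are modulated so that acceleration leaves only a weak, odd potential in each well. For isolated wells we prove bounds on heating and evaporation that hold for any atom number, any repulsive interaction and any initial state. A gas loaded with an energy of 65 nK per atom arrives with at most 181 nK per atom, and less than 4% of it evaporates. For a gas loaded in equilibrium, the heating is also bounded by a static free-energy difference, estimated at 5 nK per atom for a condensate.

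## I. Introduction

Moving optical lattices carry thermal atoms over about 40 cm in less than 30 ms [1–3]. Colder gases have been moved much more slowly. A condensate has been transferred over a similar distance in seconds with a tweezer [4], and over 10 cm with a lattice [5]. Recently, Tao, Wang, Yu and Song [6] used two Bessel beams to deliver $3\times10^5$ ytterbium (Yb) atoms at 340 nK over 34 cm in 350 ms, with an efficiency above 60%. They then obtained $10^5$ atoms with a 40% condensate fraction.

In theory, a uniform compensating force transports any state without excitation [7–9]. For a 35 ms transfer, that force would have to exceed 100 times gravity along the whole path. Protocols for anharmonic optical traps have instead been designed for single atoms [10,11] or for a variational condensate wave function [12]. To our knowledge, no heating bound is available for the full dynamics of an interacting gas in a conveyor well.

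In this letter, we give such a bound together with an explicit protocol. With the atom, wavelength, core radius, distance and total power of Ref. [6], the transport time falls from 350 ms to 35 ms. For rubidium it is 18 ms, a higher mean speed than in the thermal transport of Ref. [2]. The proof includes gravity and uses no harmonic, single-band, mean-field or adiabatic approximation.

The protocol builds on the displaced trap center of inverse engineering [8] and on the power correction along the path used in Ref. [5]. It is a proposal, and we report no experiment or simulation. Unlike the sequence of Ref. [6], it does not cool, so the gas must be degenerate when loaded.

## II. Proposed setup

Two counter-propagating Bessel beams of wavenumber $k$ share the transverse profile $F=J_0^2(\kappa\rho)$. The wavelength is 1064 nm and the core radius is $\rho_0=2.405/\kappa=50\ \mu$m. Energies are in units of $E_L=2\hbar^2k^2/m$ unless stated otherwise. For $^{174}$Yb, $E_L/k_B=194.5$ nK. Gravity enters through $G=mg/\kappa$, which is 21.9 for Yb. The bounds below hold for every $0\le G\le22$.

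Let $q(t)$ be the desired trajectory, and define $\theta=2k(z-q)$ and the tilt $b=m\ddot q/2k$. The tilt rises linearly to $b_0$ in $\tau=0.1$ ms. It reverses to $-b_0$ in $2\tau$ at the midpoint, and returns to zero in the last $\tau$. Covering a distance $L$ in a time $t_f$ requires the acceleration $4L/[t_f(t_f-2\tau)]$.

The light potential is $-F[u_1+u_2+2\sqrt{u_1u_2}\cos(\theta-\phi)]$, where $u_{1,2}$ are the on-axis light shifts of the two beams at the atoms. We choose

$$u_{1,2}=25\pm\tfrac12\sqrt{196-(1.08\,b)^2},\qquad \tan\phi=\frac{1.08\,b}{48}.\tag{1}$$

For Yb this needs at most 31 W in total, equal to the 14 W plus 17 W of Ref. [6] (see Supplemental Material). In the frame moving with $q(t)$, the potential is

$$V_b=-F(50+48\cos\theta)+mgy+b\,w,\qquad w=\theta-1.08\,F\sin\theta .\tag{2}$$

The even part of the well is therefore constant throughout the transport. The odd part $w$ nearly vanishes where the atoms sit.

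As in Ref. [6], the pancake-shaped clouds are treated as isolated. Each evolves under

$$H(b)=\sum_i\left[\frac{\mathbf p_i^2}{2m}+V_b(\mathbf r_i)\right]+\sum_{i<j}v(|\mathbf r_i-\mathbf r_j|),\tag{3}$$

where $v\ge0$ is arbitrary and may have a hard core. The wave function vanishes on the boundary of the cell $\rho\le\rho_0$, $|\theta|\le\theta_m$.

We treat both $\theta_m=\pi$, a whole lattice period, and $\theta_m=\pi/2$. The second choice cuts the resting Yb well about $8\ \mu$K or more above its bottom. This is close to the $9\ \mu$K at which gravity opens the trap.

For $b_0\theta_m\le16$, the potential on the boundary of either cell stays at least $25E_L$ above the trap bottom ($4.9\ \mu$K for Yb). We model evaporation as any removal process, at any rate, in which each departing atom carries away at least this energy.

## III. Transport and Evaporation

We measure energies from the trap bottom $e_*$. It is defined as the minimum, over $\rho\le\rho_0$, of the lowest axial energy of the resting lattice plus $mgy$. Let $\varepsilon_i$ and $\varepsilon_f$ be the energies per atom before and after transport, including interactions. Let $N$ and $N_f$ be the corresponding mean atom numbers.

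The key property of Eq. (2) is that a tilt much larger than the one applied barely lowers the well:

$$H(\pm\Lambda)\ge N(e_*-c),\qquad c=0.06,\qquad 
\Lambda=\begin{cases}45,&\theta_m=\pi/2,\\ 18,&\theta_m=\pi.\end{cases}\tag{4}$$

Without the $\sin\theta$ term, the tilt $\Lambda=45$ would lower the well by roughly $20E_L$.

Equation (4) limits the work that can be done on any state when the tilt changes. For every initial state of finite energy, it gives

$$N_f(\varepsilon_f+c)+25\,(N-N_f)\le R^2N(\varepsilon_i+c),\qquad R=\frac{\Lambda+b_0}{\Lambda-b_0}.\tag{5}$$

Whenever $R^2(\varepsilon_i+c)<25$, it follows that

$$\varepsilon_f\le R^2(\varepsilon_i+c)-c,\qquad \frac{N_f}{N}\ge1-\frac{R^2(\varepsilon_i+c)}{25}.\tag{6}$$

The proofs are in the Supplemental Material. Equation (5) is additive over pancakes, so it also applies to a whole cloud with uneven filling.

Table I evaluates Eq. (6) for $\varepsilon_i=E_L/3$, which is 65 nK for Yb and 130 nK for $^{87}$Rb. This is slightly above the Thomas–Fermi ground-state energy of 300 atoms per pancake. A cloud of $3\times10^5$ atoms at that filling is 0.53 mm long.

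**Table I. Bounds for transport over 34 cm.**

| Atom | Power | $\theta_m$ | $t_f$ | $b_0$ | $R^2\le$ | $\varepsilon_f/k_B\le$ | $N_f/N\ge$ |
|---|---|---|---|---|---|---|---|
| $^{174}$Yb | 31 W | $\pi/2$ | 35 ms | 10.17 | 2.51 | 181 nK | 96% |
| $^{174}$Yb | 31 W | $\pi/2$ | 50 ms | 4.97 | 1.56 | 108 nK | 97% |
| $^{174}$Yb | 31 W | $\pi/2$ | 100 ms | 1.24 | 1.12 | 75 nK | 98% |
| $^{174}$Yb | 31 W | $\pi$ | 56 ms | 3.96 | 2.45 | 176 nK | 96% |
| $^{87}$Rb | 15 W | $\pi/2$ | 18 ms | 9.65 | 2.40 | 345 nK | 96% |

These times are near the limit set by the light level. With $u_1+u_2=50E_L$, the lattice force per atom cannot exceed $100kE_L$, and interactions do not accelerate the center of mass (compare the critical acceleration in Ref. [5]). No sequence at this light level can therefore move Yb over 34 cm, from rest to rest, in less than 15.7 ms.

## IV. Survival of Quantum Degeneracy

Equation (5) allows for the worst possible initial state. A second bound applies when the gas starts in equilibrium and evolves without loss. Let $\mathcal F(b)$ be the free energy of $H(b)$ at the initial temperature, or its ground-state energy at zero temperature. The energy $Q$ added by the transport satisfies

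$$Q\le3\,[\mathcal F(0)-\mathcal F(3b_0)].\tag{7}$$

This inequality is exact for Eq. (3), and its right side is an equilibrium quantity. Because $w$ is odd, that quantity is of second order in the tilt.

The remaining numbers in this section are estimates. They use the standard quasi-two-dimensional description of a pancake, and are derived in the Supplemental Material.

For Yb at 35 ms, second-order perturbation theory puts the right side of Eq. (7) at about 5 nK per atom for the condensate considered above. It is about 15 nK per atom for a thermal cloud at 340 nK. The heating should thus be far below the worst case in Table I.

Even that worst case leaves the gas degenerate. Counting all of $\varepsilon_f$ as heat limits the entropy per atom to about $2.0k_B$ at 35 ms and $1.4k_B$ at 50 ms. An ideal gas in a three-dimensional harmonic trap condenses below $3.6k_B$. After isentropic unloading, these entropies correspond to condensate fractions of 44% and 61%. Phase coherence between pancakes is not guaranteed, and may have to be restored during unloading as in Ref. [6].

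Three-body recombination lies outside Eq. (3). For an assumed coefficient $K_3=4\times10^{-29}\,\mathrm{cm^6/s}$, it removes about 14% of this condensate in 35 ms, compared with 62% in 350 ms. The estimated efficiency of the transport stage is then above 80%. The measured efficiency in Ref. [6] includes deliberate evaporation, so the two are not directly comparable.

## V. Conclusion

Holding the even part of a conveyor well fixed leads to many-body bounds on heating and evaporation that are independent of atom number and interaction strength. Within the isolated-well model, they allow a degenerate Yb gas to travel 34 cm in 35 ms with the power previously used for 350 ms.

The model omits tunneling, photon scattering, heating by recombination, axicon imperfections and technical noise. It also takes the power correction to be exact, whereas each light shift varies by up to $\pm0.3\%$ along a 0.53 mm cloud. An experimental test would require frequency differences up to 37 MHz, comparable to those in existing fast conveyors [1–3].

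# Supplemental Material

## I. Bessel Beams and Transport Equations

We use the beam model of Refs. [6,13]. For a small cone angle, a Gaussian beam of power $P$ and waist $w_0$ produces, at a distance $z$ behind an axicon,

$$I=\frac{4Pk}{z_{\max}}\,\frac{z}{z_{\max}}\,e^{-2z^2/z_{\max}^2}\,J_0^2(\kappa\rho),\qquad z_{\max}=\frac{w_0k}{\kappa}.\tag{S1}$$

Take $z_{\max}=0.5$ m, so that $w_0\approx4.1$ mm, and place each axicon 10 cm beyond one end of the path. Then $z/z_{\max}$ ranges from 0.2 to 0.88. The envelope is unimodal and is smallest at 0.2, so $I/P\ge8.72\times10^6\ \mathrm{m^{-2}}$ on axis.

The light shift is $\alpha I/(2\epsilon_0c_0)$, with $c_0$ the speed of light. Taking $\alpha=160$ atomic units for Yb gives at least $1.613E_L$ per watt. Hence $u_1+u_2=50$ needs at most 31 W, of which at most 20 W is in one beam. For Rb, $\alpha=687$ atomic units and $E_L/k_B=389$ nK give 14.5 W.

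The frequency difference between the beams is $\Delta f=(2k\dot q+\dot\phi)/2\pi$. Equation (1) gives $4u_1u_2=48^2+(1.08b)^2$, and therefore

$$2\sqrt{u_1u_2}\cos(\theta-\phi)=48\cos\theta+1.08\,b\sin\theta .$$

Passing to the frame of $q(t)$ leaves the interactions unchanged and adds $m\ddot q(z-q)=b\theta$. This yields Eq. (2). At both ends of the transport $\dot q=b=0$, so $\varepsilon_i$ and $\varepsilon_f$ are laboratory energies.

## II. Stability of the Tilted Well

Here we prove Eq. (4). Write $x=\kappa\rho$, and let $j_0$ be the first zero of $J_0$. For $x\le1.5$, the alternating series of $J_0^2$ gives

$$1-\frac{x^2}{2}+\frac{3x^4}{32}-\frac{5x^6}{576}\le F\le1-\frac{x^2}{2}+\frac{3x^4}{32}.\tag{S2}$$

**Trap bottom.** The axial kinetic energy is $-\partial_\theta^2$. A Gaussian trial state with $\langle\theta^2\rangle=\sigma^2=0.106$ has, in the resting lattice, the axial energy

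$$\frac1{4\sigma^2}-F\left(50+48e^{-\sigma^2/2}\right)\le\ell_0(F)\equiv2.3585-95.5222F .$$

Thus $e_*\le\ell_0(F)+mgy$ at every transverse point. At $x_0=0.235$, Eq. (S2) gives $F\ge0.972671$. Taking this point directly below the axis, we find

$$e_*\le-95.723+(22-G)x_0 .\tag{S3}$$

**Axial energy for $\theta_m=\pi/2$.** Let $e(F)$ be the lowest Dirichlet eigenvalue of $-\partial_\theta^2-98F+U_\Lambda$ on $|\theta|\le\theta_m$, where

$$U_\Lambda=48F(1-\cos\theta)+\Lambda(\theta-1.08F\sin\theta).$$

We use Barta's method [14]. If $\psi$ vanishes at the endpoints and $p$ is real, continuous and piecewise smooth, then $\int|\psi'+p\psi|^2\ge0$ implies $\int|\psi'|^2\ge\int(p'-p^2)|\psi|^2$. Consequently

$$e(F)\ge-98F+\inf_\theta\,(U_\Lambda+p'-p^2).\tag{S4}$$

For $|\theta|\le\pi/2$, Taylor's theorem gives

$$U_{45}\ge(45-48.6F)\theta+F\left(24\theta^2+8.1\theta^3-2\theta^4-0.405\theta^5+0.048\theta^6\right).\tag{S5}$$

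The last coefficient is allowed because $\frac1{15}-\frac{(\pi/2)^2}{840}-\frac{48.6(\pi/2)}{5040}>0.048$. We choose

$$p=\begin{cases}-0.202+4.836\,\theta+0.825\,\theta^2-0.31\,\theta^3,&F=1,\\ \phantom{-}0.105+4.627\,\theta+0.83\,\theta^2-0.32\,\theta^3,&F=0.94.\end{cases}$$

Adding $p'-p^2$ to the right side of Eq. (S5) gives $\sum_na_n\theta^n$ with the following exact coefficients.

| $F$ | $a_0$ | $a_1$ | $a_2$ | $a_3$ | $a_4$ | $a_5$ | $a_6$ |
|---|---|---|---|---|---|---|---|
| 1 | 4.795196 | 0.003744 | 0.016404 | −0.00464 | 0.317695 | 0.1065 | −0.0481 |
| 0.94 | 4.615975 | 0.00433 | 0.016571 | 0.00038 | 0.39238 | 0.1505 | −0.05728 |

In both rows, $a_4-\frac\pi2|a_5|-\frac{\pi^2}4|a_6|>0.014$ and $a_2-\frac\pi2|a_3|>0.009$. The polynomial is therefore at least $a_0-a_1^2/0.036$. This exceeds $1.794+3F$, so $e(F)\ge1.794-95F$ at $F=1$ and $F=0.94$.

**Axial energy for $\theta_m=\pi$.** The function $-p(-\theta)$ gives the same bound for $U_{-45}$. We have $U_{18}=0.7U_{45}+0.3U_{-45}$, and $p'-p^2$ is concave in $p$. Hence

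$$\bar p(\theta)=0.7p(\theta)-0.3p(-\theta)$$

gives this bound for $U_{18}$ on $|\theta|\le\pi/2$.

Extend $\bar p$ by constants outside that interval. The potential $U_{18}$ is increasing on $[\pi/2,\pi]$ and concave on $[-\pi,-\pi/2]$, so only three of its values need checking.

| $F$ | $U_{18}(\pi/2)$ | $\bar p(\pi/2)^2$ | $U_{18}(-\pi/2)$ | $U_{18}(-\pi)$ | $\bar p(-\pi/2)^2$ |
|---|---|---|---|---|---|
| 1 | 56.83 | 50.81 | 39.17 | 39.45 | 32.05 |
| 0.94 | 55.12 | 47.46 | 35.12 | 33.69 | 26.69 |

Thus $U_{18}-\bar p^2>6$ on the outer intervals. Again $e(F)\ge1.794-95F$ at both values of $F$.

**Other intensities.** At $F=0$ the potential is linear. Removing the upper wall leaves the Airy problem, so

$$e(0)\ge-\Lambda\theta_m+2.338\,\Lambda^{2/3}>-41.2$$

for both cells. The function $e(F)$ is an infimum of affine functions of $F$, and is therefore concave. Interpolating between $F=0$, $0.94$ and $1$ gives

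$$e(F)\ge\begin{cases}1.794-95F,&0.94\le F\le1,\\ -41.2-49.3F,&0\le F\le0.94.\end{cases}\tag{S6}$$

**Gravity.** For $0\le x\le j_0$ we have

$$95F+22x\le97.577,\qquad 49.3F+22x\le54.44 .\tag{S7}$$

To see this for $x\le1.5$, bound $AF+22x$ by $f_A=A(1-x^2/2+3x^4/32)+22x$. On $[0,\sqrt{8/9}]$ this polynomial is concave and lies below its tangent at the point $x_t$ in the table. On $[\sqrt{8/9},1.5]$ it is convex and is largest at an endpoint.

| $A$ | $x_t$ | $f_A(x_t)$ | $f_A'(x_t)$ | $f_A(1.5)$ |
|---|---|---|---|---|
| 95 | 0.2365 | 97.5741 | 0.00375 | 66.21 |
| 49.3 | 0.49 | 54.4280 | 0.01804 | 50.24 |

On $[1.5,j_0]$ we have $0\le J_0<0.512<J_1$, so $F''=2(J_1^2-J_0^2+J_0J_1/x)>0$. The maximum is again at an endpoint, and $22j_0<53$. This proves Eq. (S7).

For $x\le x_0$ we have $F\ge0.9726$, and Eq. (S6) gives

$$\ell_0(F)-e(F)\le0.5645-0.5222F<0.06 .$$

Hence $e(F)+mgy\ge e_*-0.06$ in this region. For $x\ge x_0$ we use $mgy\ge-22x+(22-G)x_0$. Equations (S3), (S6) and (S7) then give

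$$e(F)+mgy\ge-95.783+(22-G)x_0\ge e_*-0.06 .$$

The transverse kinetic energy and the interactions are nonnegative, so $H(\Lambda)\ge N(e_*-0.06)$. The reflection $\theta\to-\theta$ gives the same bound for $H(-\Lambda)$. This proves Eq. (4).

**Height of the boundary.** Suppose $|b|\theta_m\le16$. Then $V_b-mgy$ is at least $-16$ on the side wall, $-16-2F$ at $\theta=\pm\pi$, and $-16-39F$ at $\theta=\pm\pi/2$, for the respective cells. Each of these is at least $-16-49.3F$.

Using Eq. (S7) for $x\ge x_0$ and $F\le1$ for $x\le x_0$, we obtain $V_b\ge-70.47+(22-G)x_0$ on the boundary. By Eq. (S3), $V_b-e_*>25$ there.

## III. Heating and Evaporation Bounds

**Arbitrary initial state.** Let $W=\sum_iw(\mathbf r_i)$, which is bounded in the cell. In the state at time $t$, define for every real $b'$

$$K(b',t)=\big\langle H(b')-(e_*-c)\hat N\big\rangle_t ,$$

and write $K(t)=K(b(t),t)$. Equation (4) holds for each atom number, so

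$$0\le K(\pm\Lambda,t)=K(t)+(\pm\Lambda-b)\langle W\rangle_t .$$

It follows that $K\ge0$ and

$$-\frac{K}{\Lambda-b}\le\langle W\rangle_t\le\frac{K}{\Lambda+b}.\tag{S8}$$

Hamiltonian evolution changes $K$ at the rate $\dot b\langle W\rangle_t$. Each evaporated atom lowers $K$ by at least 25. If $r(t)$ is the mean number of atoms lost per unit time, then

$$\dot K\le\gamma K-25\,r,\qquad \gamma=\frac{|\dot b|}{\Lambda+b\,\operatorname{sgn}\dot b}\ge0 .\tag{S9}$$

The three ramps $0\to b_0\to-b_0\to0$ give

$$\exp\int_0^{t_f}\gamma\,dt=\frac{\Lambda+b_0}{\Lambda}\cdot\frac{\Lambda+b_0}{\Lambda-b_0}\cdot\frac{\Lambda}{\Lambda-b_0}=R^2 .$$

We integrate Eq. (S9) and use $\exp\int_t^{t_f}\gamma\ge1$ in the loss term. The result is

$$K(t_f)+25(N-N_f)\le R^2K(0),$$

which is Eq. (5).

Put $X=R^2(\varepsilon_i+c)$. Since $K(t_f)\ge0$, we have $N-N_f\le NX/25$. If $X<25$, we also have $N_f(\varepsilon_f+c)\le NX-X(N-N_f)=N_fX$. These are the two parts of Eq. (6).

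**Equilibrium initial state.** In the spirit of the relative entropy method [15], we replace energy by free energy. Let $T$ be the initial temperature and $S(t)$ the von Neumann entropy. For any $\Lambda>b_0$, set

$$K(b',t)=\langle H(b')\rangle_t-TS(t)-\mathcal F(\Lambda).$$

Reflection gives $\mathcal F(-\Lambda)=\mathcal F(\Lambda)$. The Gibbs variational principle then gives $K(\pm\Lambda,t)\ge0$, so Eq. (S8) holds again.

Without loss, $S$ is constant and Eq. (S9) holds with $r=0$. Initially $K(0)=\mathcal F(0)-\mathcal F(\Lambda)$. Therefore

$$Q=K(t_f)-K(0)\le(R^2-1)\,[\mathcal F(0)-\mathcal F(\Lambda)].\tag{S10}$$

The choice $\Lambda=3b_0$ gives $R=2$ and proves Eq. (7).

## IV. Estimates of Heating and Condensation

This section uses harmonic approximations and is not needed for Eqs. (4)–(7). The numbers refer to Yb.

**Pancake parameters.** The cloud sits at $x\approx0.235$, where $F\approx0.973$. The axial level spacing is $\hbar\omega_z\approx1/\sigma^2$, or $1.8\ \mu$K. The mean transverse frequency is $\omega\approx2\pi\times223$ Hz, so $\hbar\omega\approx0.055E_L$.

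With the scattering length $a_s=5.55$ nm [16] and the axial oscillator length $l_z=39$ nm, the two-dimensional coupling is $\tilde g=\sqrt{8\pi}\,a_s/l_z=0.71$. For $N_p=300$ atoms, the Thomas–Fermi chemical potential is $\mu=\hbar\omega\sqrt{\tilde gN_p/\pi}$, or 88 nK. The energy per atom is $2\mu/3$, or 59 nK.

**Free-energy difference.** In the axial oscillator basis, $\langle0|w|0\rangle=0$ by parity. Since $1.08e^{-\sigma^2/2}=1.024$, the leading couplings are

$$\langle1|w|0\rangle=\sigma(1-1.024F),\qquad \langle3|w|0\rangle\approx\sigma^3/\sqrt6 .$$

Second-order perturbation theory gives

$$\frac{\mathcal F(0)-\mathcal F(b)}{N}\approx b^2\sigma^4\left[\big\langle(1-1.024F)^2\big\rangle+\frac{\sigma^4}{18}\right].\tag{S11}$$

This is the leading order in $\sigma^2$, $\mu/\hbar\omega_z$ and the thermal population of excited axial levels.

Let $\xi$ and $\eta$ be the downward and horizontal displacements from the trap center, in units of $1/\kappa$. Then

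$$1-1.024F\approx0.004+0.24\,\xi+(\xi^2+\eta^2)/2 .$$

The variance of each displacement is 0.0017 for the condensate and 0.019 for a classical gas at 340 nK. The average in Eq. (S11) is accordingly about $1\times10^{-4}$ and $2\times10^{-3}$. With $b=3b_0=30.5$, Eq. (7) gives about 5 nK and 15 nK per atom.

**Entropy.** Take the axial motion to be frozen and the transverse trap to be harmonic. Since $v\ge0$, the grand partition function at zero chemical potential obeys

$$\ln\Xi\le\sum_{l\ge1}\frac{1}{l\,[2\sinh(l\beta\hbar\omega/2)]^2}\le\frac{\zeta(3)}{(\beta\hbar\omega)^2}.$$

Every state satisfies $S/k_B\le\beta N_p\varepsilon_f+\ln\Xi$ for all $\beta>0$. Minimizing over $\beta$ gives

$$s\equiv\frac{S}{N_pk_B}\le2.01\left(\frac{\varepsilon_f}{\hbar\omega\sqrt{N_p}}\right)^{2/3}.\tag{S12}$$

The first two rows of Table I, with $N_p\ge288$ and $N_p\ge292$, give $s\lesssim2.0$ and $s\lesssim1.4$. The condensate fractions in the main text follow from the ideal-gas relation $N_0/N=1-s/3.60$ for a three-dimensional harmonic trap.

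**Three-body loss.** The peak density of the condensate is

$$n_0=\frac{\sqrt2\,\mu m}{4\pi\hbar^2a_s}=6.4\times10^{14}\ \mathrm{cm^{-3}}.$$

Averaging over the Thomas–Fermi and Gaussian profiles gives $\langle n^2\rangle=n_0^2/(2\sqrt3)$. The initial loss rate is thus $\Gamma=K_3\langle n^2\rangle\approx4.7\ \mathrm{s^{-1}}$. Because $n_0^2\propto N_p$, the surviving fraction is $1/(1+\Gamma t_f)$. This is 86% at 35 ms and 38% at 350 ms.
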